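\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\N}{\mathcal N}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\disc}{disc}

\begin{document}

\title{The Hyperdeterminant and Markings of the 3-Cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Newton polytope of the $2\times2\times2\times2$-hyperdeterminant has
dimension $11$, with $25448$ vertices in $111$ orbits and $268$ facets in
$8$ orbits. Huggins, Sturmfels, Yu and Yuster obtained these numbers by
computer from the monomial expansion. We prove them by hand, without
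expanding. All but $400$ vertices come from markings of the faces of a
$3$-cube, and all but $16$ facets come from subpolytopes of an octahedron.
The counts of present and missing monomials are not reproved.
\end{abstract}
\maketitle

\section{Introduction}

This article gives computer-free derivations of three classifications:
\begin{itemize}
\item the extreme monomials of the $2\times2\times2\times2$-hyperdeterminant,
\item the facets of its Newton polytope,
\item the $D$-equivalence classes of regular triangulations of the $4$-cube.
\end{itemize}

The first step can be seen one dimension lower. The center of the $3$-cube
lies in the relative interior of six simplices spanned by vertices: four
diagonals and two tetrahedra. These are the supports of the six extreme
monomials of the $2\times2\times2$-hyperdeterminant, such as
$$c_{000}^2c_{111}^2 \qquad\text{and}\qquad 4\,c_{000}c_{011}c_{101}c_{110}.$$
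For the $4$-cube we shall also sort extreme monomials by a simplex through
the center, but now one simplex may account for many of them.

Let $D$ be the $2\times2\times2\times2$-hyperdeterminant and
$\N\subset\RR^{16}$ its Newton polytope. Orbits are taken under the symmetry
group $B_4$ of the $4$-cube. Answering a question of Gel'fand, Huggins,
Sturmfels, Yu and Yuster proved:

\begin{theorem}[{\cite[Theorem 1]{HSYY}}]\label{main}
\hfill
\begin{enumerate}
\item[(a)] The polytope $\N$ has dimension $11$. Its $25448$ vertices form
$111$ orbits, and its $268$ facets form $8$ orbits.
\item[(b)] Of the lattice points in $\N$, exactly $2894276$, in $9617$
orbits, are exponents of terms of $D$, and exactly $20992$, in $69$ orbits,
are not.
\end{enumerate}
\end{theorem}

Their proof expands $D$, extracts the vertices from nearly three million
points, and computes $111$ tangent cones with polyhedral software. We prove
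all of part (a) by hand, using no result of \cite{HSYY}.
\emph{We do not prove part (b).} Its four numbers still rest on the machine
computation in \cite[\S 3]{HSYY}. Towards (b) we only exhibit $384$ of the
missing monomials.

Our proof explains the numbers in (a) as follows:
\begin{align*}
25448&=16+24\cdot16+8\cdot3131, \qquad 111=1+3+107,\\
268&=16+8\cdot\bigl(\tfrac64+\tfrac33+\tfrac82+\tfrac{12}2+12+6+1\bigr).
\end{align*}
The main point is that $D$ factors, near a tensor supported on two opposite
vertices of the $4$-cube, into six power series. There is one factor for each
face of a $3$-cube, and each has only eleven possible initial terms.

General formulas for extreme monomials of discriminants are due to Gel'fand,
Kapranov and Zelevinsky \cite[\S 11.3]{GKZ} and to Dickenstein, Feichtner and
Sturmfels \cite{DFS}. They produce one vertex at a time, and Kastner and
L\"owe \cite{KL} used the former in a large computation for cubic surfaces.
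We know of no earlier proof of (a) by hand. The three kinds of central
simplices, and the classes with coefficients $-27$ and $\pm16$, were
described in \cite[\S 6]{HSYY}, and the data there guided our argument. It is
classical that the nodes of a hyperplane section give branches of the dual
variety. See \cite{DI} for a recent use, and \cite{HLP,WZ} for the
singularities of hyperdeterminants. Our formula (\ref{width}) is in the
spirit of the result of Katz, Markwig and Markwig \cite{KMM}, who read the
generic valuation of the $j$-invariant from the cycle of a tropical cubic.

Section 2 is elementary and concerns only the $3$-cube. Section 3 contains
the algebra. Vertices are classified in Section 4 and facets in Section 5.
Section 6 treats triangulations and missing monomials.

\section{Markings of the $3$-cube}

Let $V=\{\pm1\}^3$ be the vertex set of the $3$-cube. We identify each square
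face with twice its center, so the set of faces is
$$\F=\{(\pm2,0,0),\,(0,\pm2,0),\,(0,0,\pm2)\},$$
and $-F$ is the face opposite to $F$. A \emph{belt} consists of the four
faces parallel to a coordinate axis. Put $\A=V\cup\F$, and for $F\in\F$ let
$$\Lambda_F=\Bigl\{\lambda\in\RR^{\A}_{\ge0}\;:\;
\sum_{a\in\A}\lambda_a\,a=F\Bigr\}.$$

\begin{lemma}\label{eleven}
The polyhedron $\Lambda_F$ has eleven vertices. They are the following
representations of $F$, where $u,v\in V$ and $N,N'\in\F$:
$$\begin{array}{lllc}
\text{blank} & F=F & & 1\\
\text{diagonal} & F=u+v & uv \text{ is a diagonal of } F & 2\\
\text{edge} & F=u+v+N & uv=F\cap(-N) & 4\\
\text{corner} & F=2u+N+N' & u=F\cap(-N)\cap(-N') & 4
\end{array}$$
\end{lemma}

\begin{proof}
The vertices are the points with linearly independent support. Project such a
support along $F$. The images satisfy a positive linear relation, and no
other relation up to scaling. So either the support is $\{F\}$, or its image
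consists of two opposite vectors, or of three vectors with angular gaps less
than $180^\circ$. All gaps are multiples of $45^\circ$, so in the last case
they are $90^\circ,135^\circ,135^\circ$. Up to symmetry the relation is one of
\begin{gather*}
(2,0)+(-2,0),\qquad (1,1)+(-1,-1),\\
(1,1)+(1,-1)+(-2,0),\qquad 2(1,1)+(-2,0)+(0,-2).
\end{gather*}
A lift of such a sum to $\A$ is a positive multiple of $F$ exactly when it
involves elements of $V$ and all of these lie on $F$.
\end{proof}

We call these eleven vertices the \emph{marks} of $F$. A mark \emph{uses} the
vectors in its support. An edge or corner mark \emph{forbids} those vertices
of the square $F$ which it does not use. Each forbidden vertex is a partial
sum of the mark, of the form $u+N$ or $u+N+N'$.

A \emph{marking} $\sigma$ is a choice of a mark $\sigma_F$ for every face. It
is \emph{coherent} if there is $w\in\RR^\A_{>0}$ such that each $\sigma_F$ is
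the unique point of $\Lambda_F$ of least \emph{cost} $w\cdot\lambda$.

\begin{proposition}\label{coherent}
A marking is coherent if and only if
\begin{enumerate}
\item[(M1)] every face used by the mark of another face is blank,
\item[(M2)] no vertex is used by one mark and forbidden by another, and
\item[(M3)] no belt carries four pairwise disjoint diagonals.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\sigma$ be coherent. If $\sigma_F$ uses $a$, then every nontrivial
nonnegative representation of $a$ costs more than $w_a$, since it could be
substituted into $\sigma_F$. This gives (M1). If $\sigma_F$ forbids $v$, then
the partial sum representing $v$ costs less than $w_v$, since it could be
replaced by $v$. This gives (M2). Four disjoint diagonals in a belt cover $V$
once, and so do the other four diagonals of that belt. The two total costs
are equal, which gives (M3).

Conversely, assume (M1)--(M3). Color $v\in V$ black or white according to the
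sign of $v_1v_2v_3$. For $w^0\in\RR^V$ put
$L_F=\sum_{v\in F}v_1v_2v_3\,w^0_v$. The sign of $L_F$ decides whether the
black or the white diagonal of $F$ is cheaper. Combinations of the functions
$v_iv_j$ and $v_1v_2v_3$ realize any six numbers $L_F$ for which
$L_F+L_{-F}$ is independent of $F$. Hence we can make every chosen diagonal
strictly cheaper than the other diagonal of its face, unless one pair of
opposite faces has two black diagonals and another pair has two white ones.
That is excluded by (M3). Scale $w^0$ so that all $|w^0_v|<1$.

Set $w=10+w^0$ on used vertices, $w=10$ on blank faces, and $w=100$
elsewhere. By (M1), every $\sigma_F$ avoids the weight $100$. Among marks
which avoid it, blanks, diagonals, edges and corners have cost within $2$ of
$10,20,30$ and $40$ respectively. So the chosen blanks and diagonals are
cheapest. If $\sigma_F$ is an edge, then by (M2) its only competitors are
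corners. If it is a corner, it has none.
\end{proof}

\begin{proposition}\label{count}
There are $3131$ coherent markings. They form $107$ orbits under the symmetry
group of the $3$-cube.
\end{proposition}

\begin{proof}
We sort the markings by the set $J$ of non-blank faces. By (M1), the marks
available to a face in $J$ are its two diagonals, one edge for each blank
neighbor, and one corner for each adjacent pair of blank neighbors. The
result is Table \ref{markings}, whose rows we now verify.

\begin{table}[ht]
\begin{tabular}{|c|l|r|r|r|r|}
\hline
type & $J$ & sets $J$ & markings per $J$ & total & orbits\\ \hline
1 & empty & 1 & 1 & 1 & 1\\
2 & one face & 6 & 10 & 60 & 3\\
3 & two opposite & 3 & 100 & 300 & 13\\
4 & two adjacent & 12 & 25 & 300 & 9\\
5 & three in a row & 12 & 68 & 816 & 21\\
6 & three at a vertex & 8 & 45 & 360 & 14\\
7 & four, not a belt & 12 & 66 & 792 & 23\\
8 & a belt & 3 & 44 & 132 & 7\\
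9 & five & 6 & 54 & 324 & 11\\
10 & six & 1 & 46 & 46 & 5\\ \hline
 & & 64 & & 3131 & 107\\ \hline
\end{tabular}
\medskip
\caption{Coherent markings by their non-blank faces}
\label{markings}
\end{table}

\noindent{\bf Types 1--3:} Conditions (M2) and (M3) are vacuous. In Type 2
the orbits are diagonal, edge and corner. In Type 3 we superimpose the two
squares. The relative positions number $2$ for two diagonals, $3$ for two
edges, $3$ for two corners, $1$ for diagonal and edge, $2$ for diagonal and
corner, and $2$ for edge and corner.

\smallskip
\noindent{\bf Type 4:} Let $uv$ be the common edge. Each face has seven
marks: two diagonals, the edge $uv$, two marks which use $u$ and forbid $v$,
and two which do the reverse. A diagonal is compatible with five marks of the
other face, and any other mark with three. This gives $2\cdot5+5\cdot3=25$.
The symmetries which exchange only the faces, only $u$ and $v$, or both, fix
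$7$, $1$ and $3$ markings. So there are $(25+7+1+3)/4=9$ orbits.

\smallskip
\noindent{\bf Type 5:} The middle face has two diagonals and two edges. As in
Type 4, these leave five or three marks for each end, giving
$2\cdot5^2+2\cdot3^2=68$. The middle marks form two orbits, and the
stabilizer of each has order two and exchanges the ends. Counting unordered
pairs gives $15+6=21$ orbits.

\smallskip
\noindent{\bf Type 6:} Let $o$ be the common vertex and $a,b,c$ its
neighbors. The face through $o,a,b$ has five marks, none of which forbids
$o$. We call the diagonal through $o$ \emph{neutral}. The other four assign
a status, used or forbidden, to both $a$ and $b$, in all four ways. A marking
is therefore a set of non-neutral faces together with a status for each of
$a,b,c$ lying on them. There are $1+3\cdot4+3\cdot8+8=45$ markings in
$1+3+6+4=14$ orbits.

\smallskip
\noindent{\bf Type 7:} Here $J$ consists of two middle faces with a common
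edge $oo'$, and two end faces, through $o$ and $o'$ respectively. Each end
has the five marks of Type 6. Of these, $5$, $3$ or $2$ remain when $0$, $1$
or $2$ statuses are prescribed. A middle face carries either the edge $oo'$,
which prescribes a status at both ends, or a diagonal, which prescribes a
status at one end. We obtain:
$$\begin{array}{l|c|l|c}
\text{middle marks} & \text{markings} & \text{their stabilizer} &
\text{orbits}\\ \hline
\text{meeting diagonals} & 2\cdot(5\cdot2) & \text{reflects both ends} & 4\cdot2\\
\text{disjoint diagonals} & 2\cdot(3\cdot3) & \text{exchanges the ends} & 6\\
\text{diagonal and edge} & 4\cdot(3\cdot2) & \text{is trivial} & 6\\
\text{two edges} & 2\cdot2 & \text{has order four} & 3
\end{array}$$

\smallskip
\noindent{\bf Type 8:} Let the top and bottom be blank. Going around the belt
we read a cyclic word in the letters $\mathtt a,\mathtt d$ (ascending and
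descending diagonal) and $\mathtt b,\mathtt t$ (bottom and top edge).
Condition (M2) says that $\mathtt b$ is followed by $\mathtt b$ or
$\mathtt a$ and preceded by $\mathtt b$ or $\mathtt d$, and that $\mathtt t$
is followed by $\mathtt t$ or $\mathtt d$ and preceded by $\mathtt t$ or
$\mathtt a$. Condition (M3) excludes $\mathtt{aaaa}$ and $\mathtt{dddd}$. The
orbits, with their sizes, are
$$\mathtt{aaad}_8,\quad \mathtt{aadd}_4,\quad \mathtt{adad}_2,\quad
\mathtt{bbbb}_2,\quad \mathtt{bbad}_8,\quad \mathtt{baad}_{16},\quad
\mathtt{batd}_4.$$

\smallskip
\noindent{\bf Type 9:} Let the top be blank. The sides carry one of the
$8+4+2+1+4+8=27$ words without $\mathtt t$, and the bottom carries either
diagonal. The bottom diagonals are exchanged only by quarter turns and by
reflections which bisect two side faces. Of the six kinds of words, only
$\mathtt{bbbb}$ has such a symmetry. So there are $5\cdot2+1=11$ orbits.

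\smallskip
\noindent{\bf Type 10:} Give each face the color of its diagonal. A pair of
opposite faces is black, white or mixed, and (M3) says that black and white
pairs do not both occur. This leaves $3^3+3^3-2^3=46$ markings. Those with
$0$, $1$ or $2$ mixed pairs form one orbit each. Those with three form two
orbits, according to the color of the vertex where the black faces meet.
\end{proof}

\section{Schl\"afli's formula and a local factorization}

We index the vertices of the $4$-cube by subsets $S\subseteq\{1,2,3,4\}$, and
regard $D$ as a polynomial in the coefficients of the form
$$\Phi=\sum_S c_S\prod_{i\in S}x_i\prod_{i\notin S}y_i.$$
Arrange these coefficients in four matrices
\begin{gather*}
A=\begin{pmatrix}c_\emptyset&c_2\\c_1&c_{12}\end{pmatrix},\qquad
B=\begin{pmatrix}c_{34}&c_{234}\\c_{134}&c_{1234}\end{pmatrix},\\
P=\begin{pmatrix}c_3&c_{23}\\c_{13}&c_{123}\end{pmatrix},\qquad
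Q=\begin{pmatrix}c_4&c_{24}\\c_{14}&c_{124}\end{pmatrix},
\end{gather*}
and put $[X,Y]=\det(X+Y)-\det X-\det Y$. We use the following classical facts
\cite[Chapter 14]{GKZ}. The polynomial $D$ vanishes whenever $\{\Phi=0\}$ is
singular in $(\PP^1)^4$, and it is $B_4$-invariant up to sign. Each term has
degree $24$, and for each $i$ it has degree $12$ in the $c_S$ with $i\in S$.
Finally, Schl\"afli's formula states that $256\,D=\disc(b)$, where
$$b(t)=\sum_{i=0}^4b_it^i=[A+tQ,\,P+tB]^2-4\det(A+tQ)\det(P+tB).$$
We need this formula in only three special cases.

\begin{lemma}\label{schlafli}
\hfill
\begin{enumerate}
\item[(a)] The only term of $D$ in the variables $c_1,c_2,c_3,c_4,c_{1234}$
is $-27(c_1c_2c_3c_4)^4c_{1234}^8$.
\item[(b)] The monomial $(c_\emptyset c_{1234})^9\prod_{|S|=2}c_S$ has
coefficient $1$ in $D$.
\item[(c)] Every term of $D$ has degree at least four in the entries of $P$
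and $Q$. If $A$ is diagonal and $B$ is antidiagonal, with determinants
$\alpha$ and $\beta$, then the part of degree four is
$16\,\alpha^3\beta^3\varphi(P)\varphi(Q)$, where
$$\varphi(X)=\alpha[X,B]^2+\beta[A,X]^2-4\alpha\beta\det X.$$
\end{enumerate}
\end{lemma}

\begin{proof}
(a) When the other variables vanish,
$b=4c_1c_2c_3c_{1234}\,t+c_4^2c_{1234}^2\,t^4$, and
$\disc(b)=-27b_1^4b_4^2$.

(b) Put $c_\emptyset=c_{1234}=1$, and $c_S=0$ for $|S|$ odd. Then
$b_1=b_3=0$, $b_0=4c_{12}c_{13}c_{23}$, $b_4=4c_{14}c_{24}c_{34}$, and $b_2$
has constant term $1$. Now use $\disc(b)=16b_0b_4(b_2^2-4b_0b_4)^2$. The
exponents of $c_\emptyset$ and $c_{1234}$ are determined by the degrees.

(c) Every term of $b_i$ has degree at least $|i-2|$ in $P,Q$. If $b_i$ is
given the weight $|i-2|$, then the lowest part of the discriminant of a
quartic is
$$b_2^2\,(b_1^2-4b_0b_2)(b_3^2-4b_2b_4),$$
of weight four. Under our hypothesis $[A,B]=0$, and the parts of
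$b_0,\dots,b_4$ of degree $|i-2|$ are
$$[A,P]^2-4\alpha\det P,\;\; -4\alpha[P,B],\;\; -4\alpha\beta,\;\;
-4\beta[A,Q],\;\; [Q,B]^2-4\beta\det Q.$$
The three factors become $16\alpha^2\beta^2$, $16\alpha\,\varphi(P)$ and
$16\beta\,\varphi(Q)$.
\end{proof}

A \emph{long diagonal} is a pair of opposite vertices of the $4$-cube. We
project along the long diagonal $\{\emptyset,1234\}$ by
$\pi(S)=\sum_{i\in S}\pi_i$, where
$$\pi_1=(1,1,1),\quad \pi_2=(1,-1,-1),\quad \pi_3=(-1,1,-1),\quad
\pi_4=(-1,-1,1).$$
This identifies the other $14$ vertices with $\A$: odd subsets go to $V$, and
pairs go to $\F$. The stabilizer of the long diagonal is generated by
permutations and complementation, and it acts as the full symmetry group of
the $3$-cube.

The hypersurface $y_1y_2y_3y_4+x_1x_2x_3x_4=0$ has six nodes, and each of
them contributes a factor to $D$. Setting $c_\emptyset=c_{1234}=1$ merges no
terms of $D$, and lets us work in the ring $R=\QQ[[c_a:a\in\A]]$.

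\begin{proposition}\label{factor}
In $R$ we have $D=g\cdot\prod_{F\in\F}f_F$, where $g$ has constant term $1$,
all exponent vectors of $f_F$ lie in $\Lambda_F$, and each of the eleven
marks of $F$ occurs in $f_F$ with coefficient $\pm1$.
\end{proposition}

\begin{proof}
Let $\mathfrak m$ be the maximal ideal of $R$, and take $F=\pi(12)$. In the
chart $x_1=x_2=y_3=y_4=1$, the form $\Phi$ is congruent to $y_1y_2+x_3x_4$
modulo $\mathfrak m$. By the formal implicit function theorem it has a unique
critical point with coordinates in $\mathfrak m$. Let $f_F$ be the critical
value, and define the other five series in the same way. They are permuted by
the symmetries of the $3$-cube.

Since $c_{12}$ is the constant term of $\Phi$ in our chart,
$f_F=c_{12}-\psi$, where $\psi\in\mathfrak m^2$ does not involve $c_{12}$.
The substitution $c_{12}=\psi$ makes $\{\Phi=0\}$ singular, so it annihilates
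$D$. Hence $f_F$ divides $D$. The six series have independent linear parts,
so they are non-associate primes of the factorial ring $R$, and their product
divides $D$. By Lemma \ref{schlafli}(b), the quotient $g$ has constant term
$1$.

Give $c_S$, $y_i$ and $x_i$ the degrees $\pi(S)$, $\pi_i$ and $-\pi_i$. In
our chart $\Phi$ is homogeneous of degree $F$. By uniqueness of the critical
point, so is $f_F$. Thus its exponents lie in $\Lambda_F$.

The blank mark has coefficient $1$. By symmetry it remains to check one mark
of each other kind, and we may set the variables it does not use to zero:
$$\begin{array}{l|l|l}
\text{mark} & \Phi-y_1y_2-x_3x_4 & \text{critical value}\\ \hline
\text{diagonal} & c_1y_2+c_2y_1 & -c_1c_2\\
\text{edge} & c_1y_2+c_{124}x_4+c_{23}y_1x_3 & c_1c_{124}c_{23}\\
\text{corner} & c_1y_2+c_{23}y_1x_3+c_{24}y_1x_4 & -c_1^2c_{23}c_{24}
\end{array}$$
In each row $\partial\Phi/\partial y_2=0$ gives $y_1=-c_1$, and the value
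follows.
\end{proof}

\section{Vertices of the Newton polytope}

A \emph{central simplex} is a simplex spanned by vertices of the $4$-cube
which has the center in its relative interior.

\begin{lemma}\label{central}
The central simplices form three orbits: $8$ long diagonals, $24$ tetrahedra
like $\{\emptyset,12,134,234\}$, and $16$ four-dimensional simplices like
$\{1,2,3,4,1234\}$.
\end{lemma}

\begin{proof}
Use coordinates $z_i=\pm1$. Weight the $k$ vertices of a central simplex by
the barycentric coordinates of the center. Each $z_i$ splits them into two
parts of weight $1/2$, and these four sign vectors span a space of dimension
$k-1$. If some vertex has weight $1/2$, then only one split is possible, and
$k=2$. Otherwise all parts have at least two elements, so $k$ is $4$ or $5$.

If $k=4$, all three splits into pairs occur, one of them twice. So the
simplex lies in one of the twelve hyperplanes $z_i=\pm z_j$. The vertices in
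that hyperplane form a $3$-cube, and the simplex is one of its two color
classes. If $k=5$, the four splits are distinct. Their two-element parts meet
pairwise, since otherwise the fifth vertex would have weight zero. Hence they
share a vertex $v$, and the other vertices agree with $v$ in exactly one
coordinate each. All these simplices are indeed central.
\end{proof}

We view a weight $w\in\RR^{16}$ as a function on the vertices of the
$4$-cube, and write $e_S$ for the unit vectors. The vertices of $\N$ are the
exponents of the \emph{initial terms} of $D$, that is, of the terms of least
$w$-weight for generic $w$. By homogeneity, adding an affine function to $w$
does not change the initial term.

Minimize $\sum_S\lambda_Sw_S$ over all convex combinations $\lambda$ which
represent the center. For generic $w$ the optimum is unique, and its support
is a central simplex $\tau$. By strict complementary slackness we can
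subtract an affine function so that
\begin{equation}\label{normal}
w_S=0\ \text{ for } S\in\tau,\qquad w_S>0\ \text{ for } S\notin\tau.
\end{equation}
Up to symmetry there are three cases.

\smallskip
\noindent{\bf Case 1:} $\tau=\{1,2,3,4,1234\}$. The initial term is the one
in Lemma \ref{schlafli}(a). Its coefficient is $-27$.

\smallskip
\noindent{\bf Case 2:} $\tau=\{\emptyset,12,134,234\}$. Let $s$ be the weight
which is $1$ on the entries of $P$ and $Q$ and $0$ elsewhere. Add a multiple
of $z_3-z_4$ to $w$ so that its minima on $P$ and on $Q$ agree. By genericity
they are attained at unique vertices $p$ and $q$. Then
\begin{equation}\label{split}
w=\mu\,s+\sum_{S\notin\tau\cup\{p,q\}}\mu_S\,e_S
\qquad\text{with all } \mu,\mu_S>0 .
\end{equation}
If $X$ has a single nonzero entry, then $\varphi(X)$ is a monomial with
coefficient $\pm1$. So by Lemma \ref{schlafli}(c) exactly one term of $D$
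minimizes all eleven summands in (\ref{split}). It is the initial term, and
its coefficient is $\pm16$. Its exponents are $2$ at $p$ and $q$, at least
$3$ on $\tau$, and $0$ elsewhere. All $16$ pairs $(p,q)$ occur.

\smallskip
\noindent{\bf Case 3:} $\tau=\{\emptyset,1234\}$. Now $w$ is positive on
$\A$, so initial forms in $R$ are defined and multiplicative. The weight $w$
selects a coherent marking $\sigma$, and every coherent marking occurs. By
Proposition \ref{factor}, the initial term of $D$ has coefficient $\pm1$, and
its exponents on $\A$ are $\sum_F\sigma_F$.

\begin{proposition}\label{vertices}
A vertex of $\N$ determines the simplex $\tau$, the pair $(p,q)$ in Case 2,
and the marking $\sigma$ in Case 3. The polytope $\N$ has $25448$ vertices in
$111$ orbits.
\end{proposition}

\begin{proof}
The absolute value of the coefficient determines the case. In Cases 1 and 2
the exponents determine the remaining data.

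In Case 3, let $\sigma$ have $j$ non-blank marks, of which $k$ are corners.
Then $j+k\le6$. Indeed, a corner needs two adjacent blank neighbors, so
$k\le2$ if $j=4$, and $k=0$ if $j\ge5$. The edges and corners use faces
$n\le j+k\le6$ times in total, and $n=0$ if $j=6$. The exponents on $\A$ sum
to $6+j+n\le17$, so the two exponents on $\tau$ sum to at least $7$. On a pair
$\pm v$ in $V$ the exponents sum to at most $j+k\le6$, since each face
contains just one of the two. On a pair $\pm N$ in $\F$ they sum to at most
$6$, since each mark contributes at most $1$. Thus $\tau$ is the long
diagonal with the largest exponent sum. If $\sum\sigma_F=\sum\sigma'_F$, then
comparing costs for a weight that selects $\sigma$ gives $\sigma=\sigma'$.

By Proposition \ref{count} there are $16+24\cdot16+8\cdot3131=25448$
vertices. Case 1 gives one orbit and Case 3 gives $107$. In Case 2 the
stabilizer of $\tau$ contains the maps $z\mapsto(z_2,z_1,z_3,z_4)$ and
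$z\mapsto(-z_1,z_2,-z_4,-z_3)$. These transpose both $P$ and $Q$, and swap
the rows of both, respectively. So the orbit of $(p,q)$ depends only on the
Hamming distance from $p$ to $q$, which is $2$, $3$ or $4$. The total is
$1+3+107=111$.
\end{proof}

It follows that the normal cone of a vertex is the closure of the set of
generic weights with its data. Modulo affine functions, this cone is spanned
by the eleven $e_S$ with $S\notin\tau$ in Case 1, and by the eleven summands
of (\ref{split}) in Case 2. Both sets are linearly independent modulo the
five-dimensional space of affine functions. We conclude:

\begin{corollary}\label{dim}
The polytope $\N$ has dimension $11$. The facets through the vertices of
Cases 1 and 2 are those whose inner normals lie in the orbits of
$e_\emptyset$ and $s$.
\end{corollary}

\section{Tight spans and facets of the Newton polytope}

Let $H(w)=\min\{w\cdot m:m\in\N\}$. Case 1 shows that $H(e_S)=0$. Write
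$w\equiv w'$ if $w'$ is a positive multiple of $w$ plus an affine function.
All normals are inner normals. We shall repeatedly use this observation:
\begin{itemize}
\item[($*$)] If $w=\sum w^i$ is a facet normal and $H(w)=\sum H(w^i)$, then
$w\equiv w^i$ for every $w^i$ which is not affine.
\end{itemize}
Indeed, each $w^i$ attains its minimum on the whole facet.

Weights which vanish at $\emptyset$ and $1234$ are functions on $\A$, and the
affine ones among them are the linear functions on $\RR^3$. For such a weight
consider the polytope
$$K(w)=\{p\in\RR^3: p\cdot a\le w_a \text{ for all } a\in\A\}.$$
In the language of \cite{HSYY}, this is the cell of the tight span dual to
the long diagonal. Let $C$ be the cone of all $w$ with $K(w)\neq\emptyset$,
that is, of the nonnegative weights plus linear functions. Modulo affine
functions, $C$ contains the normal cones of all vertices in Case 3. Write
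$h_K(a)=\max_{p\in K}p\cdot a$ for $a\in\A$. Case 3, continuity and linear
programming duality give
\begin{equation}\label{width}
H(w)\;=\;\sum_{F\in\F}\,\min_{\lambda\in\Lambda_F}w\cdot\lambda
\;=\;\sum_{F\in\F}h_{K(w)}(F)\qquad\text{for } w\in C.
\end{equation}
So $H(w)$ is twice the sum of the three coordinate widths of $K(w)$. For any
polytope $K\subset\RR^3$, sublinearity makes the blank marks optimal for the
weight $h_K$. Hence $H(h_K)=\sum_Fh_K(F)$, which is additive under Minkowski
sums.

For $U\subseteq\F$ with $|U|\ge2$, let $O_U=\conv\{F/2:F\in U\}$, a
subpolytope of the octahedron. Its support function $h_U$ is $2$ on $U$ and
$0$ on $\F\setminus U$. It is $1$ at the vertices of the faces in $U$, and
$-1$ on the rest of $V$. Thus $H(h_U)=2|U|$.

\begin{proposition}\label{normals}
Up to $B_4$ and $\equiv$, the facet normals of $\N$ are $e_\emptyset$ and the
weights $h_U$, where $|U|\ge2$ and $U$ is not a belt.
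\end{proposition}

\begin{proof}
Let $w$ be a facet normal which is not equivalent to any $e_S$. Note that
$s\equiv h_U$ for the two adjacent faces $U=\{\pi(13),\pi(14)\}$. So by
Corollary \ref{dim} we may assume $w\in C$. Put $K=K(w)$. Then $w-h_K$ is a
nonnegative combination of unit vectors, and $H(w)=H(h_K)$. By ($*$) we get
$w=h_K$.

\emph{Suppose $\dim K\le2$.} Then $K$ is a Minkowski sum of segments and
triangles with edges parallel to edges of $K$. (The edge vectors of a polygon
sum to zero; split this relation into minimal positive relations.) By ($*$),
$w\equiv h_T$ for one such summand $T$. Every edge of $K$ is orthogonal to
two independent vectors of $\A$, so it has one of the nine directions $F-G$
with $F,G\in\F$. Three coplanar directions among these are parallel to a
coordinate plane or to a facet of the octahedron. Hence $T$ is positively
homothetic either to some $O_U$ with $|U|\le3$, or to
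$T_0=\conv\{0,F/2,G/2\}$ with $F,G$ adjacent. The latter is excluded by
($*$), because $h_{T_0}=h_{\{F,G\}}+e_u+e_v$, where $uv=(-F)\cap(-G)$.

\emph{Suppose $\dim K=3$.} Call a non-blank mark of $F$ \emph{tight} if its
cost is $w_F$. A point of $K$ which maximizes $F$ also maximizes every vector
in the cone spanned by a tight mark of $F$. Let $U$ be the set of faces not
used by any tight mark.

We claim that every face with a tight mark lies in $U$. Otherwise a tight
edge or corner of some $F$ uses a face $N$ which has a tight mark itself. Let
$p\in K$ maximize $F$. Then $p$ maximizes $N$ and all four vertices of $F$.
It therefore also maximizes both ends of a diagonal of $N$. One of these ends
lies on $-F$, so it is the negative of a vertex of $F$. Thus $p$ maximizes
two opposite vectors, contradicting $\dim K=3$.

Let $r$ be $1$ on $V$, $2$ on $U$, and $0$ on $\F\setminus U$. Every
non-blank mark has $r$-cost at least $2$, so the blank marks are optimal for
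$r$. By the claim, a tight mark of $F$ has $r$-cost exactly $2=r_F$. For
small $\varepsilon>0$ the blank marks are therefore optimal for
$w-\varepsilon r$ as well, and this weight lies in $C$ because $K$ has an
interior point. By (\ref{width}) and ($*$) we get $w\equiv r$. Since $K(r)$
is then three-dimensional, $U$ meets every pair of opposite faces. Finally,
$r-h_U\ge0$ and $H(r)=H(h_U)$, so ($*$) gives $w\equiv h_U$.

\emph{Each $h_U$ in the statement is a facet normal.} For two adjacent faces
this is Corollary \ref{dim}. In general, $h_U$ lies in the normal cone of the
vertex with six blank marks, and we show that it spans an extreme ray. On
that cone, $w_F$ is at most the cost of any mark of $F$, and
$w_a+w_{-a}\ge0$. Let $w$ be a summand of $h_U$ in the cone. Whenever one of
these inequalities is an equality for $h_U$, it is one for $w$. So for each
$F\in U$:
\begin{enumerate}
\item[(i)] both diagonals of $F$ cost $w_F$, so $w$ is affine on the vertices
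of $F$;
\item[(ii)] if $N\notin U$ is adjacent to $F$, then the edge mark using $N$
costs $w_F$, so $w_{v+N}-w_v=w_N$ for both vertices $v$ of $F\cap(-N)$.
\end{enumerate}

Assume $U$ contains two opposite faces, say $\pm F=(\pm2,0,0)$. The slopes of
$w$ on $F$ and $-F$ in the second coordinate direction agree if $U$ omits a
face $(0,\pm2,0)$, by (ii), or contains a face $(0,0,\pm2)$, by (i). One of
these holds because $U$ is not a belt. The same applies to the third
direction, so $w$ is affine on $V$. Subtract a linear function to make it a
constant $\kappa$ there. Then (i) and (ii) give $w=\kappa h_U$.

In the remaining case $U$ consists of the three faces at a vertex $o$.
Subtract a linear function so that $w$ vanishes on $\F\setminus U$. By (ii),
$w$ is a constant $\kappa$ on $V\setminus\{-o\}$, and by (i) it is $2\kappa$
on $U$. The equality $w_o+w_{-o}=0$ now gives $w=\kappa h_U$.
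\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
In view of Proposition \ref{vertices} and Corollary \ref{dim}, it remains to
count the facets. The values of $h_U$ show that $K(h_U)=O_U$. Hence
$h_U\equiv h_{U'}$ exactly when $O_U$ and $O_{U'}$ are positively homothetic.
For $U\ne U'$ this happens only for parallel edges of the octahedron. This
gives the number of facets per long diagonal in Table \ref{facets}.

\begin{table}[ht]
\begin{tabular}{|c|l|l|c|c|c|}
\hline
facet & $U$ & $O_U$ & per diagonal & $\nu$ & orbit size\\ \hline
1 & (normal $e_S$) & & 14 & 7 & 16\\
2 & two adjacent & segment & 6 & 4 & 12\\
3 & two opposite & segment & 3 & 3 & 8\\
4 & three at a vertex & triangle & 8 & 2 & 32\\
5 & three in a row & triangle & 12 & 2 & 48\\
6 & four, not a belt & tetrahedron & 12 & 1 & 96\\
7 & five & pyramid & 6 & 1 & 48\\
8 & six & octahedron & 1 & 1 & 8\\ \hline
\end{tabular}
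\medskip
\caption{The facets of $\N$, numbered as in \cite[\S 4]{HSYY}}
\label{facets}
\end{table}

Each long diagonal has its own copy of the cone $C$. Let $\nu$ be the number
of copies which contain a given normal $w$, modulo affine functions. If
$w\in C$, then $w$ belongs to the long diagonal $\{a,-a\}$ precisely when
$w_a+w_{-a}=0$. So for $w=h_U$, the number $\nu-1$ counts the pairs $\pm a$
in $\A$ that are constant on $O_U$.

Each row of the table is a single orbit, and different rows are different
orbits. Indeed, $\nu$ is invariant. If $\nu=1$ then the long diagonal, and
hence $|U|$, is determined. In rows 4 and 5 the two long diagonals are at
Hamming distance one and two respectively. By double counting, the size of an
orbit is $8/\nu$ times its number per diagonal. The eight sizes sum to $268$.
\end{proof}

Thus $\N$ is cut out, irredundantly, by the five degree equations, the
inequalities $m_S\ge0$, and the $252$ distinct $B_4$-images of the
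inequalities $h_U\cdot m\ge2|U|$ from Proposition \ref{normals}.

\begin{example}[\bf The blank marking]
The vertex in Lemma \ref{schlafli}(b) lies on the facets with normals $h_U$,
and on those with normals $e_v$ for $v\in V$. Their number is
$6+3+8+12+12+6+1+8=56$, as found by computer in \cite[\S 4]{HSYY}. \qed
\end{example}

\section{Triangulations and missing monomials}

A generic weight $w$ induces a regular triangulation of the $4$-cube, by
taking the lower convex hull of the lifted vertices. The initial term of $D$
depends only on this triangulation, and triangulations with the same initial
term are called \emph{$D$-equivalent} \cite[\S 11.3]{GKZ}.

\begin{corollary}
There are $25448$ $D$-equivalence classes, in $111$ orbits. Two regular
triangulations are $D$-equivalent if and only if they have the same central
simplex $\tau$ and
\begin{itemize}
\item when $\tau$ is a tetrahedron, the same two $4$-simplices contain it;
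\item when $\tau$ is a long diagonal, each of the six segments from the
center to a vertex at Hamming distance two from both ends of $\tau$ starts
out in the relative interior of the same simplex.
\end{itemize}
\end{corollary}

\begin{proof}
By (\ref{normal}), $\tau$ is a simplex of the triangulation. In Case 2,
(\ref{split}) shows that $\tau\cup\{p\}$ and $\tau\cup\{q\}$ are simplices
too. In Case 3, strict complementary slackness shows that $\tau$ and the
support of $\sigma_F$ together span a simplex. Projecting along $\tau$, we
see that the segment towards the vertex $F$ starts in its relative interior.
Now apply Proposition \ref{vertices}.
\end{proof}

We end with the part of Theorem \ref{main}(b) which our formulas explain.

\begin{proposition}
At least $384$ lattice points of $\N$ are not exponents of terms of $D$.
\end{proposition}

\begin{proof}
In Case 2 choose a diagonal entry $p$ and an antidiagonal entry $p'$ of $P$,
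and likewise $q,q'$ in $Q$. Set the other entries of $P$ and $Q$ to zero.
Then $\det P=0$, so $\varphi(P)$ has just two terms: $\beta c_p^2$ times a
square and $\alpha c_{p'}^2$ times a square. The same holds for $Q$. By Lemma
\ref{schlafli}(c), the terms of $D$ belonging to $(p,q)$ and $(p',q')$ are
both $16\alpha^3\beta^3$ times a square. The midpoint of these two vertices
is therefore a lattice point. Its exponents at $p,p',q,q'$ equal $1$, so by
the same lemma it does not occur in $D$. The $24\cdot4\cdot4$ choices give
distinct points.
\end{proof}

The exact counts in Theorem \ref{main}(b) depend on which of $9686$ orbits of
coefficients vanish. We know no way to decide this by hand.

\end{document}
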